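\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Partial Grothendieck transformations as stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Sch\"urmann extends a natural transformation $c_*$ of covariant theories, compatible with external products, to a {\em partial Grothendieck transformation} on a largest subtheory. We give a short proof by observing that {\em the graph of the extension is the stabilizer of the graph of $c_*$}. The calculation reduces to three one-line identities in a single bivariant theory, in which no transformation and no orientation occurs.

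The original proof tacitly assumes that certain diagrams of independent squares can be completed. We state this assumption, use it for the same assertion, and show by example that this assertion is false without it. We also give a substitute, based on resolution of singularities, for morphisms with smooth target.
\end{abstract}

\subsection*{Acknowledgements.}
The theorem proved here is due to J.~Sch\"urmann \cite[thm.2.1]{S}, who abstracted it from S.~Yokura's construction of bivariant Chern classes \cite{Y2}. The language is that of W.~Fulton and R.~MacPherson \cite{FM}. The closest earlier argument is that of J.-P.~Brasselet, Sch\"urmann and Yokura \cite[\S5]{BSY}. In particular, equation (\ref{eq:pair}) below is their condition for a {\em pseudo-bivariant class}. The proofs are compared in remark \ref{rem:compare}. We also borrow two standard ideas from algebra: a map is a homomorphism exactly when its graph is a subalgebra, and the operators preserving a subspace form a subalgebra.

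\section{Bivariant theories and strong orientations}

We begin with the definitions, following \cite[Part I, \S2]{FM} and \cite{S}.

The category $C$ has fiber products and a final object $pt$, and it carries three distinguished classes.
\begin{itemize}
\item The {\em confined} maps include the identities and are stable under composition and base change.
\item The {\em allowable} maps include all maps to $pt$ and are stable under composition. If $f$ is confined and $g$ is allowable, then $gf$ is allowable.
\item The {\em independent squares} are certain fiber squares
\begin{equation}\label{eq:square}
\begin{CD}
X' @>g'>> X\\
@Vf'VV @VVfV\\
Y' @>g>> Y .
\end{CD}
\end{equation}
They are stable under horizontal and vertical composition. They include the {\em trivial} squares, in which two opposite sides are identities.
\end{itemize}
An independent square (\ref{eq:square}) with $f$ and $f'$ allowable will be called a {\em test square} for $f$.

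A {\em partial weak bivariant theory} $B$ consists of abelian groups $B(f)$, for $f$ allowable, and three operations. These are bilinear products $\bullet:B(f)\times B(g)\to B(gf)$, linear push-downs $f_*:B(gf)\to B(g)$ for confined $f$, and linear pull-backs $g^*:B(f)\to B(f')$ for test squares. The following rules hold whenever their terms are defined:
\begin{itemize}
\item[] {\bf (A1)} $(a\bullet b)\bullet c=a\bullet(b\bullet c)$.
\item[] {\bf (A2)} $(gf)_*=g_*f_*$ and $id_*=id$.
\item[] {\bf (A3)} $(gh)^*=h^*g^*$ and $id^*=id$.
\item[] {\bf (A12)} $f_*(a\bullet b)=f_*a\bullet b$.
\item[] {\bf (A13)} $h^*(a\bullet b)=h'^*a\bullet h^*b$.
\item[] {\bf (A23)} $h^*f_*a=f'_*h^*a$.
\end{itemize}
The last two rules refer to a diagram of independent squares
\begin{equation}\label{eq:stack}
\begin{CD}
X' @>>> X\\
@Vf'VV @VVfV\\
Y' @>h'>> Y\\
@Vg'VV @VVgV\\
Z' @>h>> Z .
\end{CD}
\end{equation}
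The word ``weak'' is dropped if one also has the projection formula
\begin{itemize}
\item[] {\bf (A123)} $a\bullet g_*b=g'_*(g^*a\bullet b)$ for a test square (\ref{eq:square}) with $g$ confined.
\end{itemize}
A {\em partial subtheory} is a family of subgroups stable under the three operations. It inherits whichever of these rules hold in $B$. The groups $B_*(X):=B(X\to pt)$ form a covariant functor for confined maps. For a test square with $Y=pt$, the {\em external product} of $\beta\in B_*(Y')$ and $\alpha\in B_*(X)$ is $\beta\times\alpha:=g^*\alpha\bullet\beta$.

\medskip

Now let $F$ and $H$ be partial weak bivariant theories on $C$ and $\bar C$. Let $X\mapsto\bar X$ be a functor $C\to\bar C$ preserving the final object and the three classes. A {\em partial Grothendieck transformation} is a family of homomorphisms $F(f)\to H(\bar f)$ preserving the three operations. We fix the same data as \cite[\S2]{S}:
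\begin{itemize}
\item elements $1\in F_*(pt)$ and $1\in H_*(\overline{pt})$ which are right units for $F_*$ and $H_*$;
\item a natural transformation $c_*:F_*(X)\to H_*(\bar X)$ with $c_*(1)=1$;
\item a class of {\em orientable} objects $Y$, including $pt$, and elements $e_Y\in F_*(Y)$, with $e_{pt}=1$, such that $c_*(e_Y)$ is a {\em strong orientation}. This means that $\bullet\,c_*(e_Y):H(W\to\bar Y)\to H_*(W)$ is bijective for every allowable $W\to\bar Y$.
\end{itemize}
An allowable map with orientable target is called {\em o-allowable}. These maps again form a class of allowable maps, and we call its test squares {\em o-test squares}.

For o-allowable $f:X\to Y$ there is exactly one homomorphism $\gamma_f:F(f)\to H(\bar f)$ with
\begin{equation}\label{eq:gamma}
c_*(\alpha\bullet e_Y)=\gamma_f(\alpha)\bullet c_*(e_Y)
\end{equation}
(compare the uniqueness arguments of \cite[p.70]{FM} and \cite{Y1}).

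\begin{defi}[{\cite[def.2.2]{S}}]\label{def:F}
For o-allowable $f$, the subgroup $F'(f)$ consists of those $\alpha\in F(f)$ for which
\begin{align}
c_*(g^*\alpha\bullet\beta)&=\gamma_{f'}(g^*\alpha)\bullet c_*(\beta),\label{eq:prod}\\
\gamma_{f'}(g^*\alpha)&=\bar g^*\gamma_f(\alpha)\label{eq:pull}
\end{align}
for every o-test square (\ref{eq:square}) and every $\beta\in F_*(Y')$.
\end{defi}

To apply (A13) or (A23) to a test square, one must first complete it to a diagram (\ref{eq:stack}). We say that a class of allowable maps has {\em property} (S) if this is always possible:
\begin{itemize}
\item[] {\bf (S1)} For $f$ and $g$ allowable, every test square for $gf$ is the outer square of a diagram (\ref{eq:stack}) with $f'$ and $g'$ allowable.
\item[] {\bf (S2)} For $f$ confined and $g$ allowable, every test square for $g$ is the lower square of a diagram (\ref{eq:stack}).
\end{itemize}
In (S2) the map $f'$ is confined, so the outer square is a test square for $gf$.

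\begin{rem}
Property (S) for the o-allowable maps is not listed among the hypotheses of \cite[thm.2.1]{S}, but the proof there relies on it. Its steps 2 and 3 start from a diagram (\ref{eq:stack}) of exactly the above kind, and they check (\ref{eq:prod}) and (\ref{eq:pull}) for no other squares. Example \ref{ex:counter} shows that neither (S1) nor (S2) can be omitted.
\end{rem}

\section{Stabilizers and graphs}

We first consider a single partial weak bivariant theory $B$.

\begin{defi}
Let $M\subset B_*$ be a {\em subfunctor}, i.e.\ a family of subgroups stable under push-down. Its {\em stabilizer} $N$ is given by the subgroups
\[
N(f):=\{\,b\in B(f)\mid g^*b\bullet M(Y')\subset M(X')\text{ for every test square (\ref{eq:square})}\,\}.
\]
\end{defi}

\begin{lem}\label{lem:stab}
The stabilizer $N$ contains every partial subtheory $E\subset B$ with $E_*=M$. If the allowable maps have property {\rm (S)}, then $N$ is itself a partial subtheory.
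\end{lem}

\begin{proof}
For $b\in E(f)$ we have $g^*b\bullet E_*(Y')\subset E_*(X')$, which is the first claim. For the second, let $a,b$ lie in $N$ and $m$ in $M$. Pull back $g^*b$, $a\bullet b$ or $f_*b$ along a test square with bottom arrow $h$. In the last two cases, complete this square to a diagram (\ref{eq:stack}). Then
\begin{align*}
h^*(g^*b)\bullet m&=(gh)^*b\bullet m &&\text{by (A3)},\\
h^*(a\bullet b)\bullet m&=h'^*a\bullet(h^*b\bullet m)&&\text{by (A13), (A1)},\\
h^*(f_*b)\bullet m&=f'_*(h^*b\bullet m)&&\text{by (A23), (A12)}.
\end{align*}
The right sides lie in $M$, because $M$ is preserved by $f'_*$ and by multiplication with pull-backs of $a$ and $b$.
\end{proof}

The main theorem is the case of this lemma in which $M$ is a graph.

\begin{thm}[{\cite[thm.2.1]{S}}]\label{thm:main}
Let $F$, $H$, $c_*$ and the $e_Y$ be as in section 1.
\begin{enumerate}
\item If the o-allowable maps have property {\rm (S)}, then $F'$ is a partial subtheory of $F$ on these maps, and $\gamma:F'\to H$ is a partial Grothendieck transformation.
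\item One has $\gamma_*=c_*$. Moreover, $F'_*=F_*$ if and only if $c_*$ commutes with the external products of all o-test squares over $pt$.
\item Neither $F'$ nor $\gamma|F'$ depends on the choice of the $e_Y$.
\item Let $F''$ be a partial subtheory of $F$, defined at least on the o-allowable maps. Let $\gamma'':F''\to H$ be a partial Grothendieck transformation, with $F''_*=F_*$ and $\gamma''_*=c_*$. Then $F''(f)\subset F'(f)$ and $\gamma''_f=\gamma_f|F''(f)$ for every o-allowable $f$.
\end{enumerate}
\end{thm}

\begin{proof}
For o-allowable $f$ put
\[
B(f):=F(f)\oplus H(\bar f).
\]
With componentwise operations, $B$ is a partial weak bivariant theory. Consider any family $t$ of homomorphisms from subgroups $E(f)\subset F(f)$ to $H(\bar f)$. By definition of the operations, its graph is a subtheory of $B$ exactly when $E$ is a subtheory of $F$ and $t$ is a partial Grothendieck transformation.

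Since $c_*$ is natural, its graph $M\subset B_*$ is a subfunctor. The stabilizer $N$ of $M$ consists of the pairs $(\alpha,a)$ with
\begin{equation}\label{eq:pair}
c_*(g^*\alpha\bullet\beta)=\bar g^*a\bullet c_*(\beta)
\end{equation}
for all o-test squares (\ref{eq:square}) and all $\beta\in F_*(Y')$. For such a pair, take $\beta=e_{Y'}$. Then (\ref{eq:gamma}) gives $\bar g^*a=\gamma_{f'}(g^*\alpha)$, and the case $g=id$ gives $a=\gamma_f(\alpha)$. So (\ref{eq:pull}) holds, and (\ref{eq:pair}) becomes (\ref{eq:prod}). Conversely, (\ref{eq:prod}) and (\ref{eq:pull}) give (\ref{eq:pair}) with $a=\gamma_f(\alpha)$. Therefore
\[
N\ \text{\em is the graph of}\ \gamma|F' .
\]
The four assertions can now be read off.
\begin{enumerate}
\item $N$ is a subtheory by lemma \ref{lem:stab}.
\item For $Y=pt$, equation (\ref{eq:gamma}) says $\gamma_*=c_*$, and (\ref{eq:pair}) for the pair $(\alpha,c_*\alpha)$ says $c_*(\beta\times\alpha)=c_*\beta\times c_*\alpha$.
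\item The $e_Y$ do not occur in the definition of $N$.
\item On the o-allowable maps, the graph of $\gamma''$ is a subtheory of $B$ with covariant part $M$. By lemma \ref{lem:stab} it lies in $N$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}\label{rem:compare}
In \cite{S} the map $\gamma$ is first shown to commute with push-down and, in a separate lemma, with products. Each of (\ref{eq:prod}) and (\ref{eq:pull}) is then verified for each of the three operations. This takes eight chains with about forty equalities in all.

In \cite[def.5.1, thm.5.2]{BSY} the two conditions are already replaced by the single equation (\ref{eq:pair}), imposed for all independent squares. The identities of lemma \ref{lem:stab} also occur in that proof. For each operation they are applied once in $F$ and once in $H$, with $c_*$ moved across in between. The transformation and its maximality are treated afterwards.

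Passing to the graph removes $c_*$ and the second theory from the calculation. It also makes the stability of $F'$ and the compatibilities of $\gamma$ one statement, and it does the same for maximality and uniqueness.
\end{rem}

\begin{rem}\label{rem:without}
Property (S) is needed only for the stability of $F'$ under product and push-down. Even without it, $\gamma$ respects the three operations on elements of $F'$. For pull-back this is (\ref{eq:pull}). For the other two, let $a,b$ lie in $N$ and put $m=(e_Z,c_*e_Z)$. Then $(a\bullet b)\bullet m$ and $f_*b\bullet m$ lie in $M$ by (A1) and (A12), and (\ref{eq:gamma}) gives the claim.
\end{rem}

\section{Examples}

Suppose that all maps are allowable and all fiber squares are independent. Then the class of all maps has property (S), by pasting of fiber squares. The o-allowable maps can still violate (S1), since $Y'=Y\times_ZZ'$ need not be orientable. This happens when ``orientable'' means ``smooth''. In that case resolution of singularities can take the place of (S) (compare the use of smooth envelopes in \cite[thm.4.3]{BSY}).

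\begin{prop}\label{prop:res}
Let all maps of $C$ be allowable and all fiber squares independent, and let $F$ and $H$ satisfy {\rm (A123)}. Suppose that each group $F_*(Y)$ is generated by the images of the push-downs along confined maps $V\to Y$ with $V$ orientable. Then the conclusion of theorem \ref{thm:main}.1 holds without assuming {\rm (S)}.
\end{prop}

\begin{proof}
Now $B$ is defined on all maps. By lemma \ref{lem:stab}, the stabilizer $\tilde N$ of $M$ with respect to all fiber squares is a subtheory. So it suffices to show $\tilde N(f)=N(f)$ for o-allowable $f:X\to Y$. Clearly $\tilde N(f)\subset N(f)$.

Let $b\in N(f)$, and let (\ref{eq:square}) be any fiber square. Since $M\cong F_*$, the group $M(Y')$ is generated by elements $p_*m$ with $p:V\to Y'$ confined, $V$ orientable and $m\in M(V)$. If $p':X'\times_{Y'}V\to X'$ is the projection, then (A123) and (A3) give
\[
g^*b\bullet p_*m=p'_*\bigl((gp)^*b\bullet m\bigr)\in M(X').
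\]
Hence $b\in\tilde N(f)$.
\end{proof}

\begin{ex}
Take complex quasi-projective varieties, with the proper maps confined and the smooth varieties orientable. Let $F(f:X\to Y)$ be the group of constructible functions on $X$, with $\alpha\bullet\beta=\alpha\cdot f^*\beta$ and $e_Y=1_Y$. Let $H$ be bivariant homology and $c_*$ MacPherson's transformation \cite{M}. For smooth $Y$, the class $c_*(1_Y)=c(TY)\cap[Y]$ is a strong orientation.

Every irreducible closed subvariety $W\subset Y$ has a resolution $p:V\to W$ \cite{Hi}, and $1_W-p_*1_V$ is supported in smaller dimension. By induction, the hypothesis of proposition \ref{prop:res} holds. Moreover $c_*$ commutes with external products \cite{Kw}. So $\gamma:F'\to H$ is the largest extension of $c_*$ to a partial Grothendieck transformation on morphisms with smooth target, as in \cite{Y2}.
\end{ex}

Finally we show that theorem \ref{thm:main}.1 is false if (S) is simply deleted, even when $c_*$ commutes with external products.

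\begin{ex}\label{ex:counter}
Let $C=\bar C$ be the partially ordered set formed by the six objects of diagram (\ref{eq:stack}) and an additional largest element $pt$. Fiber products are infima. All maps are allowable. Let $F=H$ assign $\mathbb Z$ to every map, with multiplication as product and with the identity as every push-down and pull-back. All seven axioms hold. The orientable objects are $Y,Z,Z',pt$, each with $e=1$.

On $F_*(W)$ let $c_*$ be multiplication by an integer $n_W$, where $n_W=1$ for orientable $W$. Then $\gamma$ is multiplication by $n_W$ on maps with source $W$, and (\ref{eq:prod}) always holds. For an o-test square with top row $W'\to W$, condition (\ref{eq:pull}) reads $n_{W'}\alpha=n_W\alpha$. In both cases below, the only independent squares over $pt$ are trivial, so $c_*$ commutes with external products.
\begin{enumerate}
\item Let only the identities be confined. Let the independent squares be the trivial ones and the upper, lower and outer squares of (\ref{eq:stack}). Put $n_{X'}=0$, and $n_W=1$ otherwise. Here (S2) holds. The lower and outer squares are o-test squares, but the upper one is not. Hence
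\[
F'(f)=F'(g)=\mathbb Z,\qquad F'(gf)=0,
\]
and $F'$ is not stable under products.
\item Let $f$, $f'$ and the identities be confined. Let the independent squares be the trivial ones and the lower square of (\ref{eq:stack}). Put $n_{X'}=n_{Y'}=0$, and $n_W=1$ otherwise. Then $c_*$ is natural and (S1) holds. But $F'(gf)=\mathbb Z$ and $F'(g)=0$, so $F'$ is not stable under $f_*$.
\end{enumerate}
A different definition of $F'$ would not help, because in the first case $c_*$ has no largest extension at all. Indeed, take $\mathbb Z$ on the o-allowable identities, on the maps to $pt$, and either on $f$ or on both $g$ and $g'$. Take $0$ on all other o-allowable maps. This gives two subtheories contained in $F'$, and by remark \ref{rem:without}, $\gamma$ is a partial Grothendieck transformation on each. An extension containing both would contain $1\in F(gf)$, contrary to theorem \ref{thm:main}.4.
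\end{ex}

\begin{thebibliography}{BSY}

\bibitem[BSY]{BSY} J.-P.~Brasselet, J.~Sch\"urmann and S.~Yokura, {\em Bivariant Chern classes and Grothendieck transformations}, arXiv:math/0404132 (2004).

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, {\em Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. 243 (1981).

\bibitem[Hi]{Hi} H.~Hironaka, {\em Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem[Kw]{Kw} M.~Kwieci\'nski, {\em Formule du produit pour les classes caract\'eristiques de Chern-Schwartz-MacPherson et homologie d'intersection}, C. R. Acad. Sci. Paris 314 (1992), 625--628.

\bibitem[M]{M} R.~MacPherson, {\em Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.

\bibitem[S]{S} J.~Sch\"urmann, {\em A general construction of partial Grothendieck transformations}, arXiv:math/0209299 (2002).

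\bibitem[Y1]{Y1} S.~Yokura, {\em On the uniqueness problem of bivariant Chern classes}, Doc. Math. 7 (2002), 133--142.

\bibitem[Y2]{Y2} S.~Yokura, {\em Bivariant Chern classes for morphisms with nonsingular target varieties}, Cent. Eur. J. Math. 3 (2005), doi:10.2478/BF02475622.

\end{thebibliography}

\end{document}
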